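\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\wtO}{\widetilde O}
\newcommand{\TSP}{\operatorname{TSP}}
\newcommand{\HK}{\operatorname{HK}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Solve}{\textsf{Solve}}
\newcommand{\Fail}{\textnormal{\textsc{Fail}}}

\title{Semi-Streaming Estimation of the Held--Karp Bound\\
by Sampling and Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Held--Karp bound is the value of the standard linear relaxation of the
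metric traveling salesperson problem (TSP). Alipour recently showed that,
for a weighted graph with $n$ vertices and $m$ edges, it can be estimated
within a factor $1+\eps$ using $\wtO(\eps^{-4})$ passes over the edges,
$\wtO(n\eps^{-2})$ words, and $\wtO(m\eps^{-4})$ operations per pass.
We give a short proof of this theorem. It also reduces the passes to
$\wtO(\eps^{-1})$ and the space to $\wtO(n\eps^{-1})$, and the algorithm
never returns a wrong value.

The algorithm samples edges, solves the relaxation on the sample, and
doubles the sampling probability of each edge whose dual constraint is
noticeably violated. The samples turn out to be both sparse and cheap. On
a cheap graph, the relaxation is solved by a short sequence of minimum-cost
arborescences. We use no minimum-cut search, cut sparsifier, or
floating-point analysis.
\end{abstract}

\section{Introduction}
Throughout, $G=(V,E)$ is a connected undirected graph on $n$ vertices whose
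$m$ edges have costs $c_e>0$. We denote by $\TSP(G)$ the cost of a cheapest
closed walk through all vertices, and by $\delta(S)$ the set of edges
leaving $S\subseteq V$. The Held--Karp bound of the shortest-path metric of
$G$ is at most $\TSP(G)$, and it is given by the linear
program~\cite{GB,MMP}
\begin{equation}\label{eq:HK}
 \HK(G)=\min\Bigl\{\sum_{e\in E}c_ey_e:\ y\ge0,\
 \sum_{e\in\delta(S)}y_e\ge2\ \text{ whenever }
 \varnothing\ne S\subsetneq V\Bigr\}.
\end{equation}

In the \emph{multi-pass insertion-only streaming model}, the edges and their
costs are presented in an arbitrary fixed order. An algorithm may scan this
list several times, and each scan is a \emph{pass}. It is
\emph{semi-streaming} if, for fixed accuracy, its memory is nearly linear
in $n$.

Chekuri and Quanrud~\cite{CQ} approximate~\eqref{eq:HK} in nearly linear
time by repeatedly raising the weights on near-minimum cuts. Koh, Weinstein,
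and Yingchareonthawornchai~\cite{KWY} parallelize this process.
Alipour~\cite{Alipour} simulates the parallel process in a stream and
obtains the first semi-streaming $(1+\eps)$-approximation. That proof
combines tree packings, the staged cut search of~\cite{KWY}, streaming cut
sparsifiers, a compressed update history evaluated by range trees, and an
analysis of rounded arithmetic. We take a different route, in which small
cuts are never searched for.

\subsection{Our results}
The following theorem implies the main result of
Alipour~\cite[Theorem~1.1]{Alipour}.\footnote{$\wtO$ suppresses factors
polylogarithmic in $n$, $m$, and $1/\eps$. We need no factor depending on the
ratio of the costs. Word size and success probability are as
in~\cite{Alipour}; see Section~\ref{sec:arith}.}

\begin{theorem}[Held--Karp estimation]\label{thm:main}
Let $G$ be connected with positive polynomial-bit costs, and let
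$0<\eps\le1/2$. There is a randomized insertion-only streaming algorithm
that always stays within $\wtO(\eps^{-1})$ passes, $\wtO(n\eps^{-1})$ words,
and $\wtO(m\eps^{-4})$ arithmetic operations per pass. With high
probability it returns a number $\widehat H$ with
\[
 \HK(G)\le\widehat H\le(1+\eps)\HK(G),
\]
together with a feasible solution of~\eqref{eq:HK} of cost at most
$\widehat H$. Otherwise it returns \Fail.
\end{theorem}

Apart from textbook facts, the proof imports one result, the classical
algorithm for minimum-cost arborescences (Theorem~\ref{thm:arb}). Since the
LP solution is stored explicitly, the TSP estimates
of~\cite[Corollary~1.2]{Alipour} can also be accompanied by tours.

\begin{corollary}[TSP costs and tours]\label{cor:tsp}
Put $\gamma:=7/5$ for unweighted graphs and $\gamma:=3/2$ in general. With
the resources of Theorem~\ref{thm:main}, one can compute with high
probability a number between $\TSP(G)$ and $(\gamma+\eps)\TSP(G)$. If time
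after the last pass is unrestricted, the same passes and space also give a
closed spanning walk of at most this cost.
\end{corollary}

\subsection{Main ideas}
The dual of~\eqref{eq:HK} packs cuts into the edges, with the costs as
capacities. Three steps produce a nearly optimal packing.

\emph{Sample, solve, and double.} Each round computes a packing for a random
subgraph and doubles the sampling probability of the edges it overloads.
An edge can be doubled only logarithmically often, and a stored spanner
limits the size of each overload. The average of the packings is therefore
nearly feasible for $G$.

\emph{Split each cost between two arcs.} However the cost of each edge is
divided between its two directions, the dual of a minimum-cost arborescence
is a laminar cut packing. Shifting cost toward the arcs just used makes this
packing nearly optimal. The number of shifts is proportional to the total
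cost of the graph divided by the cost $W$ of a minimum spanning tree (MST).

\emph{Count packings one scale at a time.} The preceding solver is fast only
on cheap graphs. An edge of cost about $2^i$ cannot distinguish vertices at
distance $\eps2^i$, and at that resolution there are only $O(W/(\eps2^i))$
vertices. A union bound at each scale then shows that the samples contain
few expensive edges.

\subsection{Related work}
Table~\ref{tab:comparison} compares our bounds with those of~\cite{Alipour},
which is the only earlier proof we know. Before that work, Chen, Khanna, and
Tan~\cite{CKT} estimated $\TSP(G)$ within a factor $1.96$ in two passes.

\begin{table}[ht]
\centering
\caption{Streaming $(1+\eps)$-approximations of $\HK(G)$.}
\label{tab:comparison}
\smallskip
\begin{tabular}{@{}lcccl@{}}
\toprule
Source & Passes & Words & Work per pass & Output of a failed run\\
\midrule
Alipour~\cite{Alipour} & $\wtO(\eps^{-4})$ & $\wtO(n\eps^{-2})$
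 & $\wtO(m\eps^{-4})$ & \Fail\ or a wrong value\\
Theorem~\ref{thm:main} & $\wtO(\eps^{-1})$ & $\wtO(n\eps^{-1})$
 & $\wtO(m\eps^{-4})$ & \Fail\\
\bottomrule
\end{tabular}
\end{table}

Our outer loop is Clarkson's reweighting method~\cite{Clarkson}, as adapted
to streams by Assadi~\cite{Assadi}, whose matching algorithm already uses a
union bound over laminar duals. Adding a spanner to bound the violations is
due to Assadi, Hoppenworth, and Sundaresan~\cite{AHS}, who treat shortest
paths. Their algorithm is the closest in method to ours. A sampled
shortest-path instance is easy to solve, whereas we must solve the
Held--Karp LP on each sample in nearly linear time and obtain a short dual.
What we add is a solver that does this on cheap graphs, and the proof that
the samples are cheap.

The solver follows Held and Karp's subgradient ascent over trees~\cite{HK71},
applied to a bidirected graph as in connectivity approximation~\cite{KV}.
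Its analysis is a one-dimensional case of online gradient
descent~\cite{Zinkevich}. Cutting a tour of the MST into intervals is a
standard device for light spanners~\cite{CDNS}, and our spanner uses the
minimum-label arguments of~\cite{Cohen,CKR}. Azarmehr and
Behnezhad~\cite{AB} use tree representations of the same dual LP, together
with nets, to estimate TSP cost from distance queries.

\emph{Organization.}
Section~\ref{sec:prelim} sets up the LP and rounds the costs.
Section~\ref{sec:solver} gives the solver, and Section~\ref{sec:spanner}
the spanner. Section~\ref{sec:assembly} contains the algorithm and the
proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:tsp}.

\section{Preliminaries}\label{sec:prelim}
We ignore loops, allow parallel edges, and assume $n\ge2$, since otherwise
$\HK(G)=0$. A spanning subgraph $H$ is identified with its edge set, and
$\dist_H$ is its shortest-path distance. For an edge vector $p$ we write
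$p(H):=\sum_{e\in H}p_e$. The accuracy enters through the integer
$K:=\lceil12/\eps\rceil\ge24$.

\subsection{The normalized LP}
Fix a root $r$, and let $\mathcal C$ be the family of nonempty subsets of
$V\setminus\{r\}$. A \emph{cover} is an edge vector $y\ge0$ with
$y(\delta(S))\ge1$ for all $S\in\mathcal C$. Its cost is
$c(y):=\sum_ec_ey_e$, and the least cost of a cover is $z:=\HK(G)/2$.

For a vector $x\ge0$ indexed by $\mathcal C$, put
\[
 |x|:=\sum_{S}x_S,\qquad
 d_x(u,v):=\sum_{S:\ |S\cap\{u,v\}|=1}x_S .
\]
The \emph{load} of an edge $e=uv$ is $d_x(e):=d_x(u,v)$. We call $x$ a
\emph{packing for $H$} if $d_x(e)\le c_e$ for all $e\in H$. By LP duality,
$z$ is the largest value $|x|$ of a packing for $G$. Since $d_x$ obeys the
triangle inequality,
\begin{equation}\label{eq:dominated}
 d_x(u,v)\le\dist_H(u,v)\qquad\text{for every packing $x$ for $H$ and all }
 u,v\in V.
\end{equation}
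A vector $x$ is \emph{laminar} if any two sets in its support are nested or
disjoint. A laminar family of nonempty subsets of a $k$-element set has
fewer than $2k$ members.

\subsection{Arithmetic}\label{sec:arith}
A word holds one input cost plus $O(\log(nm/\eps))$ bits. High probability
means probability at least $1-n^{-c_0}$, where $c_0>0$ is any prescribed
constant. The work of a pass includes all computation before the next pass.

The first pass counts the edges and finds an MST $R$. It keeps a forest and,
after every $n$ arrivals and at the end, applies Kruskal's algorithm to the
forest and the new edges. This takes $O(n)$ words and $\wtO(m)$ operations.
Let $B$ be the largest cost in $R$, and put $\rho:=B/(Kn)$. In later passes,
replace each cost $c_e$ by $\lceil c_e/\rho\rceil$. Let $W$ be the new cost
of $R$, and skip all edges whose new cost exceeds $W$.

\begin{lemma}[Rounding]\label{lem:round}
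The rounded instance has integer costs in $[1,W]$, its MST is $R$, and
$W\le Kn^2$. Its optimum $z'$ satisfies $\rho z'\le(1+1/K)z$. A cover of
rounded cost $C$ is a cover of $G$ of original cost at most $\rho C$.
\end{lemma}
\begin{proof}
Rounding is upward and monotone, and it gives each edge of $R$ cost at most
$Kn$. So only the bound on $z'$ needs proof. Skipping edges does not change
the dual optimum, because~\eqref{eq:dominated} gives $d_x\le W$ for every
packing for $R$.

Let $y$ be an optimal cover of $G$. Each edge of its support lies in a
\emph{tight} cut, one with $y(\delta(S))=1$, or its value could be lowered.
Start with the partition $\{V\}$. While some support edge has both ends in
one part, refine the partition by a tight cut containing that edge. This
stops after at most $n-1$ steps, and then the chosen cuts contain the whole
support. Hence $y(E)\le n-1$ and $\rho z'\le z+\rho n=z+B/K$. Finally,
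$B\le z$: deleting the most expensive edge of $R$ defines a cut whose edges
all cost at least $B$.
\end{proof}

From now on $E$, $c$, and $z$ refer to the rounded instance, while $\HK(G)$,
$\TSP(G)$, and $m$ keep their original meaning. Lemma~\ref{lem:round} then
says that
\begin{equation}\label{eq:unround}
 \HK(G)\le2\rho\,c(y)\ \text{ for every cover }y,
 \qquad 2\rho z\le(1+1/K)\HK(G).
\end{equation}
The loads, covers, and probabilities below are rationals of
$O(\log(nm/\eps))$ bits, and we compute them exactly.

\section{Solving the LP on a cheap graph}\label{sec:solver}
An \emph{arborescence} is a spanning tree directed away from $r$. An arc
$(u,v)$ \emph{enters} $S$ if $v\in S$ and $u\notin S$. Every arborescence
enters every $S\in\mathcal C$.

\begin{theorem}[Minimum-cost arborescences~\cite{Edmonds,Fulkerson,Tarjan,GGST}]
\label{thm:arb}
Consider a digraph on $V$ with $M$ arcs and integer lengths $\ell_a\ge0$, in
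which $r$ reaches every vertex. In $\wtO(M)$ operations and $O(M)$ words, one
can deterministically find an arborescence $A$ and a laminar integer vector
$x\ge0$ on $\mathcal C$ such that
\[
 |x|=\ell(A),\qquad
 \sum_{S:\ a\text{ enters }S}x_S\le\ell_a\quad\text{for every arc }a.
\]
\end{theorem}

The vector $x$ is a by-product of the usual contraction algorithm. Its sets
are the single vertices and the contracted cycles, stored as a forest, and
$x_S$ is the amount subtracted from the arcs entering $S$.

We apply the theorem after replacing each edge $e$ by two opposite arcs
$a,a'$. The edge lies in $\delta(S)$ exactly when one of these arcs enters
$S$, so
\begin{equation}\label{eq:split}
 d_x(e)\le\ell_a+\ell_{a'}.
\end{equation}
For example, give both arcs length $c_e$. Then $x/2$ is a packing for $G$ of
value at least $W/2$, which proves the familiar bound $W\le2z$.

\begin{proposition}[Solver]\label{prop:solver}
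Let $R\subseteq H\subseteq E$. A deterministic procedure $\Solve(H)$ returns
a cover $y$ supported on $H$ and a laminar packing $x$ for $H$, with $Kx$
integral, such that
\[
 |x|\ge(1-3/K)\,c(y).
\]
It uses $O(|H|)$ words and $\wtO\bigl(|H|\,K^2c(H)/W\bigr)$ operations.
\end{proposition}
\begin{proof}
\emph{The procedure.}
Each edge $e\in H$ owns $K$ tokens, divided arbitrarily between its two arcs.
An arc of $e$ holding $k$ tokens has length $kc_e$. Repeat the following step
$N:=\lceil K^2c(H)/W\rceil$ times. Apply Theorem~\ref{thm:arb} to the current
lengths. Then let each arc of the arborescence take one token from its
reverse arc, unless the reverse arc has none.

Let $x$ be the dual vector of largest value found, divided by $K$.
By~\eqref{eq:split}, it is a packing for $H$. For each edge $e$, let $N_e$ be
the larger of the numbers of steps that use its two arcs, and put
$y_e:=N_e/N$. The arcs entering any $S\in\mathcal C$ are used at least $N$
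times in total, and they belong to distinct edges of $\delta(S)$. Hence $y$
is a cover. The resource bounds are immediate.

\emph{One edge.}
Say that $e$ \emph{earns} $k$ when the arborescence uses one of its arcs and
that arc holds $k$ tokens. An arborescence never uses both arcs. Let $a$ be
an arc of $e$ used $N_e$ times, let $b$ be the current number of tokens on
its reverse $a'$, and put $\Phi:=b(b+1)/2\in[0,K^2]$. Write $\Delta\Phi$ for
the change of $\Phi$ in a step.
\begin{itemize}
\item If $a$ is used, then $\Delta\Phi=-b$, also when $b=0$. The edge earns
$K-b=K+\Delta\Phi$.
\item If $a'$ is used, then $\Delta\Phi\le b+1$. The edge earns
$b\ge\Delta\Phi-1$.
\end{itemize}
The second case occurs at most $N_e$ times, and the changes $\Delta\Phi$
telescope. So $e$ earns at least $(K-1)N_e-K^2$ in total.

\emph{All edges.}
The total length of the $N$ arborescences is the sum of the earnings,
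weighted by $c_e$. Each arborescence has length at most $K|x|$. Therefore
$NK|x|\ge(K-1)N\,c(y)-K^2c(H)$. By the choice of $N$ and the bound
$W\le2z\le2c(y)$,
\[
 |x|\ge(1-1/K)\,c(y)-W/K\ge(1-3/K)\,c(y).\qedhere
\]
\end{proof}

\section{Blocks and a cheap spanner}\label{sec:spanner}
Divide the edges into $I:=\lfloor\log_2W\rfloor+1=O(\log(n/\eps))$ classes
\[
 E_i:=\{e\in E:2^i\le c_e<2^{i+1}\},\qquad0\le i<I.
\]
Walk around the tree $R$, traversing each edge twice, and let
$\pos(v)\in[0,2W]$ be the cost of the walk up to its first visit to $v$. The
\emph{$i$-blocks} are the groups of vertices with equal
$\lfloor K\pos(v)/2^i\rfloor$. Thus
\begin{equation}\label{eq:block}
 \dist_R(u,v)\le2^i/K\qquad\text{if $u,v$ lie in the same $i$-block.}
\end{equation}
The number $n_i$ of $i$-blocks is at most $n$, and at most
$2KW/2^i+1\le3KW/2^i$. Consequently
\begin{equation}\label{eq:sums}
 \sum_in_i=\wtO(n),\qquad\sum_in_i2^i=\wtO(KW).
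\end{equation}
Put $h:=2\lceil\log_2n\rceil$.

\begin{lemma}[Spanner]\label{lem:spanner}
In $h$ passes, with $\wtO(n)$ words and $\wtO(m)$ operations, one can find
$F$ with $R\subseteq F\subseteq E$, $|F|=\wtO(n)$, and $c(F)=\wtO(KW)$. With
probability at least $1-n^{-c_0}/2$, every edge $e=uv$ satisfies
$\dist_F(u,v)\le7h\,c_e$.
\end{lemma}
\begin{proof}
Regard $E_i$ as a multigraph whose nodes are the $i$-blocks. A \emph{trial}
gives each node an independent uniform $h$-bit label. In each of $h$ passes,
all nodes simultaneously adopt the smallest label held by themselves or a
neighbor. A node whose label changes keeps one edge to a neighbor that
supplied the new label. Run $\lceil4\ln(2mn^{c_0})\rceil$ independent trials
for every class in parallel, and let $F$ consist of $R$ and all kept edges.
A trial keeps at most $hn_i$ edges, so~\eqref{eq:sums} gives the size, cost,
and resource bounds.

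Let $\mathcal B_j(X)$ be the set of nodes within $j$ hops of $X$. By
induction, after $j$ passes $X$ holds the smallest initial label of
$\mathcal B_j(X)$, and at most $j$ kept edges lead from $X$ to an initial
owner of that label.

Fix $e=uv\in E_i$, with ends in blocks $X$ and $Y$. As
$|\mathcal B_h(X)|\le n\le2^{h/2}$, some odd $j<h$ satisfies
$|\mathcal B_{j+1}(X)|\le2|\mathcal B_{j-1}(X)|$. The labels of a trial are
distinct with probability at least $1/2$, since $2^h\ge n^2$. Given this, the
smallest label of $\mathcal B_{j+1}(X)$ lies in $\mathcal B_{j-1}(X)$ with
probability at least $1/2$. Both $\mathcal B_j(X)$ and $\mathcal B_j(Y)$ are
sandwiched between these two balls. In that case $X$ and $Y$ hold the same
label after $j$ passes, so a path of at most $2h$ kept edges joins them.
Crossing the blocks on this path through $R$, we get from~\eqref{eq:block}
that
\[
 \dist_F(u,v)\le2h\cdot2^{i+1}+(2h+1)2^i\le7h\,c_e.
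\]
Each trial thus succeeds for $e$ with probability at least $1/4$, and all
trials fail with probability at most $1/(2mn^{c_0})$. Sum over the edges.
\end{proof}

\section{Algorithm and analysis}\label{sec:assembly}
A vector $x$ \emph{overloads} $e$ if $d_x(e)>(1+4/K)c_e$. Define
\[
 L:=\lceil\log_2(m+1)\rceil,\qquad T:=7hKL,\qquad
 \beta:=\frac1{4TIn^{c_0}},\qquad
 \Lambda:=\Bigl\lceil5\ln\bigl(n(KW+1)\bigr)+\ln\frac1\beta\Bigr\rceil.
\]
Then $T=\wtO(K)$ and $\Lambda=\wtO(1)$. Algorithm~\ref{alg:main} runs for
$T$ rounds. It stores the packings $x^t$ and recomputes the sampling
probability of an edge from them whenever that edge arrives.

\begin{algorithm}[ht]
\caption{Held--Karp estimation by sampling}\label{alg:main}
\begin{algorithmic}[1]
\State Find $R$, fix the rounding, form the blocks, and build $F$
\Comment{$1+h$ passes}
\For{$t=1,\ldots,T$}
 \For{each edge $e\in E$}\Comment{one pass}
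  \State Let $o_t(e)$ be the number of $s<t$ such that $x^s$ overloads $e$
  \State Sample $e$ independently with probability $p_t(e):=2^{o_t(e)-L}$
  \State Return \Fail\ if this round has sampled more than $3T\Lambda n_i$
  edges of some $E_i$\label{line:cap}
 \EndFor
 \State Let $H_t$ be the union of $F$ and the sample of this round
 \State $(y^t,x^t)\gets\Solve(H_t)$; store $x^t$, and keep the cheapest cover
 $y$ found so far
\EndFor
\State Return \Fail\ unless $\frac1T\sum_td_{x^t}(e)\le(1+5/K)c_e$ for all
$e\in E$\label{line:check}\Comment{one pass}
\State \Return $\widehat H:=2\rho\,c(y)$ and the solution $2y$
\end{algorithmic}
\end{algorithm}

The packing $x^t$ overloads no edge of $H_t$. An edge with $o_t(e)=L$ is
sampled with probability one, so it is never overloaded again. Hence
\begin{equation}\label{eq:L}
 \text{every edge is overloaded in at most $L$ rounds,}
\end{equation}
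and in particular $p_t(e)\le1$.

\subsection{Accuracy}
\begin{lemma}[A returned value is correct]\label{lem:correct}
Whenever Algorithm~\ref{alg:main} returns $\widehat H$, we have
$\HK(G)\le\widehat H\le(1+\eps)\HK(G)$. Moreover, $2y$ is feasible
for~\eqref{eq:HK} and has original cost at most $\widehat H$.
\end{lemma}
\begin{proof}
Since $y$ is a cover, the lower bound and the claim about $2y$ follow from
Lemma~\ref{lem:round}. Put $\bar x:=\frac1T\sum_tx^t$. By the test in
line~\ref{line:check}, $\bar x/(1+5/K)$ is a packing for all of $E$.
Proposition~\ref{prop:solver} and duality give
\[
 (1-3/K)\,c(y)\le|\bar x|\le(1+5/K)\,z.
\]
With $\xi:=1/K\le1/24$, the second part of~\eqref{eq:unround} yields
\[
 \frac{\widehat H}{\HK(G)}\le\frac{(1+\xi)(1+5\xi)}{1-3\xi}
 \le1+12\xi\le1+\eps.
\]
The middle inequality is equivalent to $41\xi^2\le3\xi$.
\end{proof}

\begin{lemma}[The average is nearly feasible]\label{lem:average}
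If $F$ satisfies the distance bound of Lemma~\ref{lem:spanner}, then the test
in line~\ref{line:check} does not fail.
\end{lemma}
\begin{proof}
Each $x^t$ is a packing for $F$, so $d_{x^t}(e)\le7h\,c_e$
by~\eqref{eq:dominated}. By~\eqref{eq:L}, the average load of $e$ is at most
$(1+4/K)c_e+(L/T)\,7h\,c_e=(1+5/K)c_e$.
\end{proof}

\subsection{Success probability}
It remains to show that the samples are small. A packing is computed from
the sample itself, so we need a bound that holds for all packings the solver
could return.

\begin{lemma}[Overloaded edges have small total probability]\label{lem:sample}
Fix a class $i$, a round $t$, and all random choices before that round. With
probability at least $1-\beta$, the following holds for every laminar packing
$x$ for $H_t$ with $Kx$ integral: the edges of $E_i$ overloaded by $x$ have
total $p_t$-value at most $\Lambda n_i$.
\end{lemma}
\begin{proof}
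Choose one representative from each $i$-block. Let $P$ be the set of
representatives, and let $\bar v$ represent the block of $v$. For a laminar
packing $x$ for $R$ with $Kx$ integral, define
\[
 D(x):=\{e=uv\in E_i:\ d_x(\bar u,\bar v)>(1+2/K)c_e\}.
\]
By~\eqref{eq:dominated} and~\eqref{eq:block}, $d_x(\bar u,\bar v)$ differs
from $d_x(u,v)$ by at most $2\cdot2^i/K\le2c_e/K$. So $D(x)$ contains every
edge of $E_i$ that $x$ overloads. If $x$ is a packing for $H_t$, then $D(x)$
also contains no sampled edge.

We count the possible sets $D(x)$. Such a set is determined by the nonempty
traces $S\cap P$ of the support of $x$, each weighted by the sum of the
corresponding $x_S$. These traces form a laminar family on $P$. There are
fewer than $2n_i$ of them, and in a suitable order of $P$ all are intervals.
Each weight is a multiple of $1/K$. It is at most $|x|\le W$, because $x$ is
a packing for $R$ and every cut contains an edge of $R$. Listing the order
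and then $2n_i$ weighted intervals, some with weight zero, we find at most
\[
 n_i!\,\bigl(n_i^2(KW+1)\bigr)^{2n_i}\le\bigl(n(KW+1)\bigr)^{5n_i}
\]
possible sets. This collection does not depend on the sample.

A fixed set $D$ contains no sampled edge with probability at most
$e^{-p_t(D)}$. The probability that this happens for some $D$ in the
collection with $p_t(D)>\Lambda n_i$ is therefore at most
$(n(KW+1))^{5n_i}e^{-\Lambda n_i}\le\beta$.
\end{proof}

\begin{lemma}[The samples are small]\label{lem:small}
Line~\ref{line:cap} returns \Fail\ with probability at most $n^{-c_0}/2$.
\end{lemma}
\begin{proof}
Call a round \emph{good} if it passes line~\ref{line:cap} and the conclusion
of Lemma~\ref{lem:sample} holds for all classes. Suppose all rounds before
$t$ are good. Initially $p_1(E_i)\le m2^{-L}\le1$. Doubling the overloaded
edges in a good round adds at most $\Lambda n_i$ to this sum. Thus
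$p_t(E_i)\le T\Lambda n_i$.

The number $\nu$ of edges of $E_i$ sampled in round $t$ satisfies
$\mathbb E[2^\nu]=\prod_{e\in E_i}(1+p_t(e))\le e^{T\Lambda n_i}$. By Markov's
inequality,
\[
 \Pr[\nu>3T\Lambda n_i]\le(e/8)^{T\Lambda n_i}\le e^{-\Lambda}\le\beta.
\]
With Lemma~\ref{lem:sample}, round $t$ is the first round that is not good
with probability at most $2I\beta$. Summing over $t$ gives
$2TI\beta=n^{-c_0}/2$.
\end{proof}

\subsection{Passes, memory, and running time}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:spanner}, \ref{lem:average}, and~\ref{lem:small}, the
algorithm returns \Fail\ with probability at most $n^{-c_0}$. Any other output
is correct by Lemma~\ref{lem:correct}. The following bounds hold on every run.

\emph{Passes.} There are at most $h+T+2=\wtO(\eps^{-1})$ passes.

\emph{Memory.} Line~\ref{line:cap}, Lemma~\ref{lem:spanner},
and~\eqref{eq:sums} give
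\[
 |H_t|\le|F|+3T\Lambda\sum_in_i=\wtO(Kn),\qquad
 c(H_t)\le c(F)+3T\Lambda\sum_in_i2^{i+1}=\wtO(K^2W).
\]
The current sample, the solver, and the best cover therefore fit in
$\wtO(Kn)$ words. Store each $x^t$ as the tree of its laminar family, with
$V$ as the root and the vertices as leaves. Give the edge above $S$ length
$x^t_S$. Then $d_{x^t}$ is the distance in this tree. With a standard table
for lowest common ancestors, the tree takes $\wtO(n)$ words and preprocessing
time, and answers a distance query in $O(\log n)$ operations. All $T$ trees
take $\wtO(Kn)=\wtO(n\eps^{-1})$ words.

\emph{Work.} The first $h+1$ passes take $\wtO(m)$ operations. In a later
pass, each edge needs at most $T$ distance queries and $L$ random bits, for
$\wtO(Km)$ operations in all. The pass is followed by at most one call of
$\Solve$. Since $|H_t|\le m$ and $c(H_t)/W=\wtO(K^2)$,
Proposition~\ref{prop:solver} bounds its work by
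$\wtO(mK^4)=\wtO(m\eps^{-4})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tsp}]
We use the known bound $\TSP\le\gamma\HK$, due to Wolsey~\cite{Wolsey} for
arbitrary costs and to Seb\H{o} and Vygen~\cite{SV} for equal costs. Run the
algorithm with accuracy $2\eps/3$ and report $\gamma\widehat H$. This number
lies between $\TSP(G)$ and $(\gamma+\eps)\TSP(G)$.

The support of $y$ is a stored connected spanning subgraph, and its
Held--Karp bound under the rounded costs is at most $2c(y)$. Equal costs
remain equal after rounding. So the support has a closed spanning walk of
rounded cost at most $2\gamma c(y)$, and hence of original cost at most
$\gamma\widehat H$. Some optimal walk uses each edge at most twice, so
exhaustive search over multiplicities finds one in linear space.
\end{proof}

\subsection{Limitations and open questions}
For any fixed factor below two, a single pass requires $\Omega(n^2)$ bits on
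weighted streams~\cite[Proposition~3.3]{Alipour}. We do not know whether the
number of passes can be made independent of $n$. Our work per pass is no
better than that of~\cite{Alipour} in the worst case: the cost of the samples
and the convergence of the solver each contribute a factor $\eps^{-2}$.
Finally, the running-time bound covers the estimates in
Corollary~\ref{cor:tsp} but not the construction of the tours.

\end{document}
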